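\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\ds}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{Unbounded Helson Forms and Block Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_0$ be the Helson form on $c_{00}\subset\ell^2(\N)$ with moments
$\alpha(n)=\int_\R n^{-s}\,d\mu(s)$. Ma, Lu and Zu recently characterized
its closability under a Carleman condition, determined its closure, and
found a core for the associated self-adjoint operator. We give short
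elementary proofs of all three theorems, with the same hypotheses and
conclusions. The closability criterion follows from two applications of
one lemma, and needs neither Yafaev's theorem on Hankel forms nor complex
analysis. The other two theorems follow together from one estimate for
an operator that spreads each coefficient over a block of consecutive
integers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A positive measure on $\R$ with power moments $m_j$ gives rise to the
Hankel form $\sum_{j,k\ge0}m_{j+k}a_k\overline{b_j}$. Its boundedness was
settled by Widom \cite{W66}. In the unbounded case, Yafaev \cite{Y16}
proved that, under a quasi-analyticity assumption on the moments, the
form is closable exactly when the measure is concentrated on $(-1,1)$.
Berg and Szwarc showed that some such assumption is needed \cite{BS20},
and later found a core for the corresponding operator \cite{BS22}.
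Integral Hankel operators are treated by Pushnitski and Treil in
\cite{PT25}.

This paper concerns the multiplicative counterpart of these forms, which
goes back to Helson \cite{H06}; see \cite{PP18} for its connection with
moment problems. Throughout, $\mu$ is a finite positive Borel measure on
$\R$ with
\begin{equation}\label{eq:moments}
 \alpha(n)=\int_\R n^{-s}\,d\mu(s)<\infty,\qquad n\in\N=\{1,2,\ldots\}.
\end{equation}
Write $(\ds a)(s)=\sum_{n\ge1}a_nn^{-s}$. On the space
$c_{00}\subset\ell^2=\ell^2(\N)$ of finitely supported sequences, define
the operator $N_0a=\ds a\in L^2(\mu)$ and the Helson form
\[
 h_0[a,b]=\sum_{m,n\ge1}\alpha(mn)a_n\overline{b_m}
 =\ip{N_0a}{N_0b}_{L^2(\mu)}.
\]
Our purpose is to simplify the proofs of the three main theorems of Ma,
Lu and Zu \cite{MLZ26}. The first is a criterion for closability.

\begin{theorem}[{\cite[Theorem~1.1]{MLZ26}}]\label{thm:support}
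For a measure $\mu$ satisfying \eqref{eq:moments}, each of the following
statements implies the other two:
\begin{enumerate}
\item\label{item:closable} $h_0$ is closable in $\ell^2$, and
\begin{equation}\label{eq:carleman}
 \sum_{k\ge1}\alpha(4^k)^{-1/(2k)}=\infty;
\end{equation}
\item\label{item:decay} $\lim_{n\to\infty}\sqrt n\,\alpha(n)=0$;
\item\label{item:measure} $\mu((-\infty,1/2])=0$.
\end{enumerate}
\end{theorem}

For $\mu=0$, the terms in \eqref{eq:carleman} are read as $+\infty$.

The substantial implication is
(\ref{item:closable})$\Rightarrow$(\ref{item:measure}). Its proof in
\cite{MLZ26} starts from Yafaev's theorem, which rests on quasi-analytic
classes and the Paley--Wiener theorem. It continues with a sampling
estimate for Laplace transforms, analytic continuation and uniqueness for
Cauchy transforms, and a separate argument for an atom at $1/2$.

We use instead the following observation (Lemma~\ref{lem:powers}). If
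the closure of $N_0$ sends a weakly null sequence approximately to a
geometric progression $w\varphi^k$ of bounded positive functions, then
$\varphi<1$ almost everywhere. A first sequence, supported on the powers
of $2$ as in \cite{MLZ26}, shows that $s\ge0$ almost everywhere. A second
one, supported on the blocks $2^k\le n<2^{k+1}$, then gives the strict
inequality $s>1/2$.

Two classical devices enter here. The function $1-\exp(-\varphi^k)$ in
Lemma~\ref{lem:powers} is Phragm\'en's discontinuous factor, familiar from
the theorem on bounded moments used to prove Titchmarsh's convolution
theorem; see \cite[Chapter~VI]{Yo80}. In Lemma~\ref{lem:dyadic}, the
passage to quotients of consecutive moments through Carleman's inequality
is borrowed from the usual proof of the Denjoy--Carleman theorem; see
\cite[Chapter~19]{R87}. We do not use these theorems themselves.

By the Cauchy--Schwarz inequality,
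\begin{equation}\label{eq:evaluation}
 |(\ds a)(s)|\le\zeta(2s)^{1/2}\norm a_{\ell^2},
 \qquad a\in\ell^2,\quad s>1/2.
\end{equation}
When $\mu((-\infty,1/2])=0$, we can therefore extend $N_0$ to the operator
\[
 N_{\max}a=\ds a,\qquad
 \Dom(N_{\max})=\{a\in\ell^2:\ds a\in L^2(\mu)\}.
\]
The second theorem says that this extension is the closure.

\begin{theorem}[{\cite[Theorem~1.2]{MLZ26}}]\label{thm:closure}
If $\mu((-\infty,1/2])=0$, then $\overline{N_0}=N_{\max}$. In particular,
the closure $h$ of $h_0$ has domain $\Dom(N_{\max})$, and
\[
 h[a,b]=\ip{N_{\max}a}{N_{\max}b}_{L^2(\mu)}.
\]
\end{theorem}

The third theorem concerns the positive self-adjoint operator $H_\mu$
that represents $h$, and the space
\[
 \D_0=\Bigl\{a\in c_{00}:\sum_{n\ge1}\frac{a_n}{\sqrt n}=0\Bigr\}.
\]

\begin{theorem}[{\cite[Theorem~1.3]{MLZ26}}]\label{thm:core}
If $\mu((-\infty,1/2])=0$, then $\D_0$ is contained in $\Dom(H_\mu)$ and
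is dense there in the graph norm.
\end{theorem}

These two theorems have separate proofs in \cite{MLZ26}. We obtain both
from the density of $(I+N_{\max}^*N_{\max})\D_0$ in $\ell^2$. The
underlying strategy comes from Berg and Szwarc \cite{BS22}; see also
\cite{PT25}. One tests against vectors whose series vanish at the
boundary point, and exploits the bounded positive form that results. Its
adaptation to Dirichlet series, with the factor $1-q^{1/2-s}$ and the
limit $q\to\infty$, is due to \cite{MLZ26}. What we add is the choice of
test vectors $a-V_qa$, where $V_q$ is the block average \eqref{eq:V}. With
this choice there is no need to interpolate the coefficients by a
function of a continuous variable, to estimate its derivative, or to
compare its discrete and continuous norms.

Section~\ref{sec:forms} introduces $V_q$ and contains the proof of
Theorem~\ref{thm:support}. Theorems~\ref{thm:closure} and~\ref{thm:core}
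are proved in Section~\ref{sec:operators}. No result on Hankel or Helson
forms is assumed.

\section{Closability of Helson forms}\label{sec:forms}

\subsection{Preliminaries}\label{subsec:preliminaries}
Norms and inner products without a subscript refer to $\ell^2$, and the
subscript $\mu$ refers to $L^2(\mu)$. Inner products are conjugate-linear
in the second argument.

We need the following textbook facts \cite{S12}. A densely defined
operator $T$ between Hilbert spaces is closable if and only if
$\Dom(T^*)$ is dense, and also if and only if the form $\ip{Tu}{Tv}$ is
closable. The closure of that form is then
$\ip{\overline Tu}{\overline Tv}$ on $\Dom(\overline T)$, and it is
represented by the positive self-adjoint operator
$\overline T^{\,*}\overline T$. We also use Carleman's inequality
\cite[Theorem~334]{HLP52}: for positive numbers $c_j$,
\begin{equation}\label{eq:carleman-inequality}
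 \sum_{j\ge1}(c_1\cdots c_j)^{1/j}\le e\sum_{j\ge1}c_j.
\end{equation}

Let $(e_n)$ be the standard basis of $\ell^2$. For an integer $q\ge2$, set
\begin{equation}\label{eq:V}
 V_qe_m=\frac1q\sum_{qm\le n<q(m+1)}\sqrt{\frac nm}\;e_n,\qquad m\ge1.
\end{equation}
These vectors have disjoint supports contained in $[q,\infty)$, and
$\norm{V_qe_m}^2\le(m+1)/m\le2$. Hence $V_q$ extends to an operator on
$\ell^2$ of norm at most $\sqrt2$, and for $a,g\in\ell^2$,
\begin{equation}\label{eq:weak}
 |\ip{V_qa}g|\le\sqrt2\,\norm a\Bigl(\sum_{n\ge q}|g_n|^2\Bigr)^{1/2}
 \longrightarrow0\qquad(q\to\infty).
\end{equation}

\subsection{Geometric progressions and the support of the measure}
In the next two lemmas, $N_0$ is assumed to be closable, and $N$ denotes
its closure.

\begin{lemma}\label{lem:powers}
Let $\varphi,w\in L^\infty(\mu)$ satisfy $\varphi\ge0$ and $w>0$. Suppose
that $u_k\in\Dom(N)$ tends weakly to zero in $\ell^2$ and that
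$\norm{Nu_k-w\varphi^k}_\mu\to0$. Then $\varphi<1$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
For $f\in\Dom(N^*)$ we have
\[
 b_k:=\ip{w\varphi^k}f_\mu=\ip{u_k}{N^*f}+o(1)\longrightarrow0.
\]
For each fixed $k$, the power series of $\exp(-\varphi^k)$ converges in
$L^\infty(\mu)$. Thus
\[
 \bigl|\ip{w(1-e^{-\varphi^k})}f_\mu\bigr|
 =\Bigl|\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,b_{jk}\Bigr|
 \le e\sup_{l\ge k}|b_l|\longrightarrow0.
\]
By dominated convergence, $f$ is orthogonal to
$w\bigl(\mathbf1_{\{\varphi>1\}}+(1-e^{-1})\mathbf1_{\{\varphi=1\}}\bigr)$.
Since $\Dom(N^*)$ is dense, this function vanishes almost everywhere.
\end{proof}

\begin{lemma}\label{lem:dyadic}
If \eqref{eq:carleman} holds, then $\mu((-\infty,0))=0$.
\end{lemma}

\begin{proof}
The case $\mu=0$ is trivial. Multiplying $\mu$ by a positive constant
preserves the hypotheses, so we may assume that $\mu(\R)=1$. Put
$x(s)=2^{-s}$, let $S$ be the isometry $Se_n=e_{2n}$, and fix an integer
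$c>3$.

We first construct polynomials $P_n$ such that
\begin{equation}\label{eq:polynomials}
 P_n(-c)=1,\qquad\norm{P_n(S)}\to0,\qquad\norm{P_n(x)}_\mu\to0.
\end{equation}
Let $\gamma_j=\norm{x^j}_\mu=\alpha(4^j)^{1/2}$ and
$\lambda_j=2\gamma_j/\gamma_{j-1}$. The Cauchy--Schwarz inequality gives
$\gamma_j^2\le\gamma_{j-1}\gamma_{j+1}$, so
$0<\lambda_1\le\lambda_2\le\cdots$. Since
$\lambda_1\cdots\lambda_j=2^j\gamma_j$, it follows from
\eqref{eq:carleman} and \eqref{eq:carleman-inequality} that
$\sum_j1/\lambda_j=\infty$. Define
\[
 P_n(t)=\prod_{j=1}^n\frac{\lambda_j-t}{\lambda_j+c},\qquad
 \varepsilon_n=\prod_{j=1}^n\frac{\lambda_j+1}{\lambda_j+c}.
\]
Then $P_n(-c)=1$ and $\norm{P_n(S)}\le\varepsilon_n$, while
$\varepsilon_n\to0$ because $\sum_j(c-1)/(\lambda_j+c)=\infty$. As $x>0$
and the $\lambda_j$ are nondecreasing,
\[
 |P_n(x)|\le\varepsilon_n\prod_{j=1}^n\max\Bigl(1,\frac x{\lambda_j}\Bigr)
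 =\varepsilon_n\max_{0\le j\le n}\frac{x^j}{\lambda_1\cdots\lambda_j}
 \le\varepsilon_n\sum_{j=0}^n\frac{x^j}{2^j\gamma_j}.
\]
Hence $\norm{P_n(x)}_\mu\le2\varepsilon_n$, which proves
\eqref{eq:polynomials}.

Let $\mathcal R_k$ be the space of functions $p(t)/(t+c)^k$, where $p$ is
a polynomial. For $R\in\mathcal R_k$ we have $R(x)\in L^2(\mu)$, and $R(S)$
is a bounded operator, since $\norm{(S+c)^{-1}}\le1/(c-1)$. We claim that
\begin{equation}\label{eq:rational}
 R(S)e_1\in\Dom(N),\qquad NR(S)e_1=R(x),\qquad R\in\mathcal R_k.
\end{equation}
For $k=0$ this holds because $N_0S^je_1=x^j$. Assume the claim for $k-1$.
Since $\mathcal R_k=\mathcal R_{k-1}+\C\,(t+c)^{-k}$, only
$R(t)=(t+c)^{-k}$ needs to be considered. By \eqref{eq:polynomials}, the
functions $R_n=(1-P_n)R$ lie in $\mathcal R_{k-1}$ and satisfy
$R_n(S)e_1\to R(S)e_1$ in $\ell^2$ and $R_n(x)\to R(x)$ in $L^2(\mu)$.
As $N$ is closed, \eqref{eq:rational} follows.

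Finally, take $R(t)=(c-2)t/(t+c)$. Then $0\le R(x)\le c-2$ and
$\norm{R(S)}\le(c-2)/(c-1)<1$. Thus $u_k=R(S)^ke_1$ tends to zero, and
$Nu_k=R(x)^k$ by \eqref{eq:rational}. Lemma~\ref{lem:powers} with $w=1$
gives $R(x)<1$, that is, $x<c/(c-3)$, almost everywhere. Letting
$c\to\infty$, we obtain $2^{-s}\le1$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
(\ref{item:closable})$\Rightarrow$(\ref{item:measure}): The operator $N_0$
is closable, so $s\ge0$ almost everywhere by Lemma~\ref{lem:dyadic}.
For such $s$, the functions
\[
 \varphi(s)=2^{1/2-s},\qquad w(s)=\int_1^2y^{1/2-s}\,dy
\]
take values in $(0,\sqrt2]$. Let $q=2^k$ and $u_k=V_qe_1\in c_{00}$. By
\eqref{eq:weak}, $u_k\to0$ weakly. On $[q,2q]$, the function
$y\mapsto y^{1/2-s}$ is monotone with values in $(0,\sqrt{2q}]$. Therefore
\[
 |(N_0u_k)(s)-w(s)\varphi(s)^k|
 =\frac1q\,\Bigl|\sum_{n=q}^{2q-1}n^{1/2-s}-\int_q^{2q}y^{1/2-s}\,dy\Bigr|
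 \le\sqrt{\frac2q}.
\]
Lemma~\ref{lem:powers} gives $\varphi<1$, that is, $s>1/2$, almost
everywhere.

(\ref{item:measure})$\Rightarrow$(\ref{item:closable}): If $a^{(j)}\to a$
in $\ell^2$, then $\ds a^{(j)}\to\ds a$ pointwise on $(1/2,\infty)$ by
\eqref{eq:evaluation}. Any $L^2(\mu)$ limit of $\ds a^{(j)}$ must
therefore equal $\ds a$. Thus $N_{\max}$ is a closed extension of $N_0$,
and $h_0$ is closable. Condition \eqref{eq:carleman} holds because
$\alpha(4^k)\le\mu(\R)$.

(\ref{item:decay})$\Leftrightarrow$(\ref{item:measure}): We have
\[
 \sqrt n\,\alpha(n)=\int_\R n^{1/2-s}\,d\mu(s)\ge\mu((-\infty,1/2]),
\]
and under (\ref{item:measure}) the integral tends to zero by dominated
convergence.
\end{proof}

\section{The closed form and its self-adjoint operator}\label{sec:operators}

In this section $\mu((-\infty,1/2])=0$, and we write $r=s-1/2>0$. We have
just seen that $N_{\max}$ is closed, so
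\[
 H=N_{\max}^*N_{\max}
\]
is positive and self-adjoint. The equality $H=H_\mu$ will be obtained at
the end.

\subsection{Test vectors}
We begin with a bound that also appears in \cite{MLZ26}. Since
$1-q^{-r}\le\min(1,r\log q)$ and $\zeta(2s)\le1+1/(2r)$,
\begin{equation}\label{eq:cutoff}
 0\le(1-q^{-r})\,\zeta(2s)\le1+\tfrac12\log q,\qquad q\ge1.
\end{equation}

\begin{lemma}\label{lem:action}
Every $v\in\D_0$ belongs to $\Dom(H)$, and
\[
 \ip{Hv}g=\int\ds v\,\overline{\ds g}\,d\mu\qquad\text{for all }g\in\ell^2.
\]
\end{lemma}

\begin{proof}
For $v\in\D_0$ we can write $\ds v$ as the finite sum
$-\sum_nv_nn^{-1/2}(1-n^{-r})$. Hence $|\ds v|\le C_v/\zeta(2s)$ by
\eqref{eq:cutoff}. Together with \eqref{eq:evaluation} and
$\zeta(2s)\ge1$, this gives $|\ds v\,\overline{\ds g}|\le C_v\norm g$. By
the Riesz representation theorem, there is $y\in\ell^2$ such that the
integral equals $\ip yg$ for all $g\in\ell^2$. Restricting to
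$g\in\Dom(N_{\max})$ shows that $v\in\Dom(H)$ and $Hv=y$.
\end{proof}

The next lemma shows that $V_q$ acts on Dirichlet series approximately as
multiplication by $q^{-r}$, with an error small enough to compensate for
the growth in \eqref{eq:evaluation}.

\begin{lemma}\label{lem:average}
Let $a\in c_{00}$ and let $q\ge2$ be an integer. Then $a-V_qa\in\D_0$, and
for $s>1/2$,
\begin{equation}\label{eq:average}
 \bigl|\ds(a-V_qa)-(1-q^{-r})\ds a\bigr|
 \le\sqrt2\,q^{-r}\zeta(2s)^{-1/2}\norm a.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:V},
\[
 \ds(a-V_qa)=(1-q^{-r})\ds a+q^{-r}\sum_{m\ge1}\frac{a_m}{\sqrt m}\,\delta_m,
 \qquad
 \delta_m=m^{-r}-\frac1q\sum_{j=0}^{q-1}\Bigl(m+\frac jq\Bigr)^{-r}.
\]
This identity between finite sums also holds at $r=0$, where its right
side vanishes. Hence $a-V_qa\in\D_0$. For $r>0$,
\[
 0\le\delta_m\le m^{-r}-(m+1)^{-r}\le1-2^{-r}.
\]
The middle bound telescopes, so $\sum_m\delta_m\le1$. Using
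\eqref{eq:cutoff} with $q=2$, we get
\[
 \sum_{m\ge1}\delta_m^2\le1-2^{-r}\le\frac2{\zeta(2s)}.
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:average}.
\end{proof}

\subsection{The closure and an operator core}

\begin{proposition}\label{prop:dense}
The subspace $(I+H)\D_0$ is dense in $\ell^2$.
\end{proposition}

\begin{proof}
Let $g\in\ell^2$ be orthogonal to this subspace. In particular,
$\ip{(I+H)(a-V_qa)}g=0$ for $a\in c_{00}$ and $q\ge2$. Since
$\int q^{-r}\,d\mu=\sqrt q\,\alpha(q)$, Lemma~\ref{lem:action},
\eqref{eq:average} and \eqref{eq:evaluation} yield
\[
 \Bigl|\ip{a-V_qa}g+\int(1-q^{-r})\,\ds a\,\overline{\ds g}\,d\mu\Bigr|
 \le\sqrt{2q}\,\alpha(q)\norm a\norm g.
\]
For fixed $q$, both sides are continuous functions of $a\in\ell^2$, by
\eqref{eq:evaluation} and \eqref{eq:cutoff}. We may therefore take $a=g$.
The integral is then nonnegative, and so
\[
 \norm g^2\le|\ip{V_qg}g|+\sqrt{2q}\,\alpha(q)\norm g^2.
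\]
As $q\to\infty$, the right side tends to zero by \eqref{eq:weak} and
Theorem~\ref{thm:support}(\ref{item:decay}). Thus $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Suppose that $g\in\Dom(N_{\max})$ is orthogonal to $c_{00}$ in the graph
inner product of $N_{\max}$. For every $v\in\D_0$,
\[
 \ip{(I+H)v}g=\ip vg+\ip{N_{\max}v}{N_{\max}g}_\mu=0,
\]
so $g=0$ by Proposition~\ref{prop:dense}. Hence $c_{00}$ is a core for the
closed operator $N_{\max}$, that is, $\overline{N_0}=N_{\max}$. The
description of $h$ follows from the facts recalled in
Section~\ref{subsec:preliminaries}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Theorem~\ref{thm:closure} shows that $H_\mu=H$, and $\D_0\subset\Dom(H)$ by
Lemma~\ref{lem:action}. For $u\in\Dom(H)$ and $v\in\D_0$, positivity of $H$
gives
\[
 \norm{u-v}^2+\norm{H(u-v)}^2\le\norm{(I+H)u-(I+H)v}^2.
\]
By Proposition~\ref{prop:dense}, a suitable choice of $v$ makes the right
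side arbitrarily small.
\end{proof}

\end{document}
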